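\documentclass[10pt,a4paper]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\title{An elementary proof of the Nullstellensatz for sequences over $\mathbb{F}_p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}

\def\le{\leqslant}
\def\ge{\geqslant}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\begin{abstract}
Consider an equation $a_1x_1+\dots+a_\ell x_\ell=0$ with $\ell\ge p-1$ nonzero coefficients in $\F_p$.
Balandraud and Girard showed that its $0$-$1$ solutions span a hyperplane, apart from explicit exceptions of lengths $p$ and $p-1$.
They deduced that, for $\ell\ge p$, these solutions determine the coefficients up to a scalar.
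We give one short counting argument that covers the three cases $\ell>p$, $\ell=p$ and $\ell=p-1$.
It uses no polynomials and quotes no addition theorem.
It also supplies two sequences over $\F_7$ that are missing from the original list.
\end{abstract}

\maketitle

\section{Introduction}

Once a sequence over a finite Abelian group is long enough to have zero-sum subsequences, one may ask how many it has and how much they reveal about it.
For groups of prime order, Olson \cite{Ol} answered a question of Erd\H{o}s of the first kind.
Balandraud and Girard \cite{BG} then treated both kinds of question by computing the dimension of a vector space.
The purpose of this note is to simplify their proof.

\medskip
We keep the notation of \cite{BG}.
Throughout, $p$ is a prime and $A=(a_1,\dots,a_\ell)$ is a sequence over $\F_p^*$, with sum $\sigma(A)$.
It is a \emph{zero-sum} sequence if $\sigma(A)=0$.
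We put
$$\cS_A=\{x\in\{0,1\}^\ell : A\cdot x=0\},\qquad \dim(A)=\dim_{\F_p}\langle\cS_A\rangle .$$
Thus $\dim(A)\le\ell-1$, with equality exactly when every vector orthogonal to $\cS_A$ is a multiple of $A$.
The main result of \cite{BG} comes in three parts, according to the length.
For long sequences, equality always holds.

\begin{theo}[{\cite[Theorem 1.1]{BG}}]
\label{long}
If $\ell>p$, then $\dim(A)=\ell-1$.
\end{theo}

The first exceptions appear at length $p$.

\begin{theo}[{\cite[Theorem 1.4]{BG}}]
\label{critical}
Suppose that $\ell=p$ and $\dim(A)\ne p-1$.
Up to the order of the terms and a nonzero scalar factor, we are in one of two cases.
\begin{itemize}
\item[$(i)$] $A=(1,\dots,1)$ and $\dim(A)=1$.
\item[$(ii)$] $\dim(A)=p-2$ and, for some $t\in[1,p-3]$,
$$A=(\underbrace{1,\dots,1}_{t},\underbrace{-1,\dots,-1}_{p-2-t},-(t+1),-(t+1)).$$
\end{itemize}
\end{theo}

The reconstruction theorem and the refinement of Olson's theorem proved in \cite{BG} follow quickly.
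A solution is called \emph{minimal} if it is minimal in $\cS_A\setminus\{0\}$ for inclusion of supports.

\begin{cor}
\label{reconstruction}
Two sequences $A,B$ over $\F_p^*$ of length $\ell\ge p$ with $\cS_A=\cS_B$ are proportional.
\end{cor}

\begin{cor}
\label{minimal}
A nonconstant sequence over $\F_p^*$ of length $p$ has at least $p-1$ minimal solutions.
\end{cor}

At length $p-1$, a sequence with nonzero sum is handled by appending $-\sigma(A)$ and applying Theorem \ref{critical} (see Lemma \ref{delete}).
The zero-sum case is the hardest part of \cite{BG}.

\begin{theo}[{\cite[Theorem 1.7]{BG}, with case $(v)$ completed}]
\label{subcritical}
Suppose that $\ell=p-1$, $\sigma(A)=0$ and $\dim(A)\ne p-2$.
Up to the order of the terms and a nonzero scalar factor, we are in one of five cases.
\begin{itemize}
\item[$(i)$] $A=(1,\dots,1,2)$ and $\dim(A)=1$.
\item[$(ii)$] $A=(1,\dots,1,-1,2,2,2)$, with $p-5$ ones, and $\dim(A)=p-4$.
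\item[$(iii)$] $\dim(A)=p-3$ and, for some $t\in[0,p-6]$,
$$A=(\underbrace{1,\dots,1}_{t},\underbrace{-1,\dots,-1}_{p-4-t},2,-(t+3),-(t+3)).$$
\item[$(iv)$] $\dim(A)=p-3$ and, for some $t\in[1,p-4]$,
$$A=(\underbrace{1,\dots,1}_{t},\underbrace{-1,\dots,-1}_{p-3-t},-(t+1),-(t+2)).$$
\item[$(v)$] $p=7$, $\dim(A)=4$, and $A$ is $(-1,1,-2,2,-3,3)$ or $(1,1,2,2,-3,-3)$.
\end{itemize}
\end{theo}

The sequences $\pm(1,1,2,2,-3,-3)$ are absent from the statement in the arXiv text of \cite{BG}, where Case 3.2 of the proof assigns them dimension $5$.
They have to be included, because all their solutions satisfy $x_1+x_2=x_3+x_4=x_5+x_6$.

\medskip
The proof in \cite{BG} takes a vector $B$ orthogonal to $\cS_A$ and groups the indices by the ratio $b_i/a_i$.
It applies the Combinatorial Nullstellensatz \cite{Al} to polynomials of degrees $p$ and $p+1$, and uses an addition theorem of Balandraud \cite{EB}.
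For $\ell=p-1$, it also needs a lemma on conics, a classification of pairs of arithmetic progressions that nearly cover $\F_p$, and a long discussion according to the number of ratios.

\medskip
We start from the same vector $B$ but use none of these tools.
Instead, we count signed sums of the points $(a_i,b_i)\in\F_p^2$, taking at most two on each vertical line.
If the points are split into two halves, the two counts add up to at most $2p$.
On the other hand, as long as both halves span the plane, each point contributes at least $2$.
This gives $\ell\le p$, and a parity refinement excludes $\ell=p$ and $\ell=p-1$ as well, except when $(p,\ell)=(7,6)$.

\medskip
Several ingredients are borrowed.
From \cite{BG} we take the reduction to zero-sum sequences, the distinction between regular and exceptional sequences, the treatment of the latter by deleting two terms, and the exchange argument of their Lemma 4.1.
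Truncating a count is the idea behind Pollard's theorem \cite{Po}, although that theorem is not used here.
Sorting a sequence and dealing out its terms in turn is a standard device in zero-sum theory; see for instance \cite[Section 3]{GJM}, which treats a related problem modulo $p^2$.
Everything we use is proved below.

\medskip
Section \ref{sec:tools} collects some easy facts.
Section \ref{sec:long} contains the counting argument, for all $\ell\ge p-1$, and the proof of Theorem \ref{long}.
Sections \ref{sec:p} and \ref{sec:p-1} read off the exceptions of lengths $p$ and $p-1$.
Section \ref{sec:remark} records a separate shortcut to Theorem \ref{long}.

\section{Elementary tools}
\label{sec:tools}

For $p=2$, the set $\cS_A$ is the whole hyperplane $A^\perp$ and there is nothing to prove.
From now on $p$ is odd, and $\one=(1,\dots,1)$.
Our first lemma slightly extends \cite[Lemma 5.1]{BG}.

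\begin{lem}
\label{delete}
Suppose that $\sigma(A)=0$ and that each $x\in\cS_A$ is constant on a given nonempty set $K$ of indices.
If $C$ is obtained from $A$ by deleting the terms indexed by $K$, then $\dim(A)=\dim(C)+1$.
\end{lem}

\begin{proof}
The set $\cS_A$ contains $\one$ and is stable under $x\mapsto\one-x$.
Its span is therefore generated by $\one$ and the solutions vanishing on $K$.
The latter are the elements of $\cS_C$ padded with zeros, and $\one$ is not in their span.
\end{proof}

For a sequence $C=(c_1,\dots,c_n)$, let $\Sigma_\pm(C)$ be the set of its \emph{signed sums} $\pm c_1\pm\dots\pm c_n$.
For the empty sequence, this set is $\{0\}$.

\begin{lem}
\label{seven}
If $a,b,c\in\F_p^*$ are pairwise distinct up to sign, then $|\Sigma_\pm(a,b,c)|\ge7$.
\end{lem}

\begin{proof}
Two sign patterns that differ in one or two places give different sums.
So only opposite patterns can give the same sum, which is then $0$.
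Hence at most one value is repeated, and it occurs only twice.
\end{proof}

The next lemma replaces the inverse results \cite[Lemmas 2.4 and 2.5]{BG}.

\begin{lem}
\label{incomplete}
Let $C$ be a sequence over $\F_p^*$ of length $n\ge p-3$ such that $M=\F_p\setminus\Sigma_\pm(C)$ is nonempty.
After reordering and rescaling $C$, we have one of the following.
\begin{itemize}
\item[$(a)$] $n=p-2$, $C=(\pm1,\dots,\pm1)$ and $M=\{0\}$.
\item[$(b)$] $n=p-3$, $C=(\pm1,\dots,\pm1)$ and $M=\{-1,1\}$.
\item[$(c)$] $n=p-3$, $C=(\pm1,\dots,\pm1,2)$ and $M=\{0\}$.
\end{itemize}
\end{lem}

\begin{proof}
A nonempty proper subset $X$ of $\F_p$ is invariant under no nonzero translation, so $|(X-c)\cup(X+c)|>|X|$ for $c\ne0$.
Hence every subsequence $D$ of $C$ satisfies
$$|\Sigma_\pm(D)|+n-|D|\le p-1 .$$
The empty subsequence gives $n\le p-2$.
Any three terms have at most five signed sums, so by Lemma \ref{seven} the terms take at most two values up to sign.
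If they all agree up to sign, then $C$ has the form $(a)$ or $(b)$.

Otherwise, some two terms have four signed sums, which forces $n=p-3$.
If $p=5$, then $C$ has the form $(c)$.
If $p\ge7$, rescale so that the values are $\pm1$ and $\pm c$, with $\pm1$ occurring at least twice.
The sets $\{-2,0,2\}+c$ and $\{-2,0,2\}-c$ must meet, whence $c=\pm2$.
If $\pm c$ occurred twice, the same argument would give $1=\pm2c=\pm4$, which is false.
So $C$ or $-C$ has the form $(c)$.

Finally, the signed sums are the residues of the odd integers in $[-(p-2),p-2]$ in cases $(a)$ and $(c)$, and of the even integers in $[-(p-3),p-3]$ in case $(b)$.
This gives $M$.
\end{proof}

As in \cite{BG}, we call $A$ \emph{exceptional} if there are indices $i\ne j$ such that $x_i=x_j$ for all $x\in\cS_A$, and \emph{regular} otherwise.
To express this in terms of signs, put
$$\cE_A=\{\eps\in\{-1,1\}^\ell : A\cdot\eps=0\}.$$
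Suppose that $\sigma(A)=0$.
Then $\cE_A=\{\one-2x : x\in\cS_A\}$.
Both $\cE_A$ and $\cS_A$ contain $\one$, so they have the same span.
Moreover, $A$ is regular if and only if
\begin{equation}
\label{regular}
\text{no product $\eps_i\eps_j$ with $i\ne j$ is constant on $\cE_A$.}
\end{equation}
If instead $A$ is exceptional, with indices $i,j$, let $C$ consist of the other $\ell-2$ terms.
No $\eps\in\cE_A$ has $\eps_i=-\eps_j$, and Lemma \ref{delete} applies to $K=\{i,j\}$.
Therefore
\begin{equation}
\label{exceptional}
a_i-a_j\notin\Sigma_\pm(C),\qquad a_i+a_j=-\sigma(C),\qquad \dim(A)=\dim(C)+1 .
\end{equation}

\section{Fibers and long sequences}
\label{sec:long}

In this section, we attach an integer to each set of indices and show that it is monotone.
This settles all regular zero-sum sequences of length at least $p-1$.

\subsection{Fibers and excess}
Fix vectors $v_i=(a_i,b_i)\in\F_p^*\times\F_p$, for $i\in[1,\ell]$, such that
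\begin{equation}
\label{hyp}
\sum_{i=1}^\ell\eps_ia_i=0\ \Longrightarrow\ \sum_{i=1}^\ell\eps_ib_i=0
\qquad\text{for all }\eps\in\{-1,1\}^\ell .
\end{equation}
Let $I\subset[1,\ell]$, with complement $I^c$.
We call $I$ \emph{spanning} if the ratios $b_i/a_i$, $i\in I$, take at least two values.
The \emph{fiber} of $I$ over $x\in\F_p$ is
$$F_I(x)=\Big\{y\in\F_p : (x,y)=\sum_{i\in I}\eps_iv_i\text{ for some signs }\eps_i\in\{-1,1\}\Big\}.$$
We give a set $S$ the weight $w(S)=\min\{2,|S|\}$, and define the \emph{excess} of $I$ by
$$e(I)=\sum_{x\in\F_p}w(F_I(x))-2|I| .$$
Since $F_I(-x)=-F_I(x)$, the terms with $x\ne0$ pair off, and
\begin{equation}
\label{parity}
e(I)\text{ is odd}\iff F_I(0)=\{0\}.
\end{equation}
A signed sum over $I$ minus a signed sum over $I^c$ is a signed sum over $[1,\ell]$.
So \eqref{hyp} gives
\begin{equation}
\label{match}
y\in F_{I^c}(x)\ \Longrightarrow\ F_I(x)\subset\{y\}.
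\end{equation}
In particular, if $F_I(x)$ and $F_{I^c}(x)$ are both nonempty, then both are singletons.
Their weights thus always add up to at most $2$, and summing over $x$ yields
\begin{equation}
\label{upper}
e(I)+e(I^c)\le2(p-\ell).
\end{equation}
The matching lower bounds come from the following lemma, which is the heart of the proof.

\begin{lem}
\label{growth}
Suppose that $I$ and $I^c$ are spanning, and let $k\in I^c$.
Then $e(I\cup\{k\})\ge e(I)$, and the inequality is strict if $e(I)$ is odd.
\end{lem}

\begin{proof}
A change of coordinates $(x,y)\mapsto(\mu x,y-\lambda x)$ with $\mu\ne0$ preserves \eqref{hyp} and the spanning sets, and only permutes and translates the fibers.
So we may assume that $v_k=(\frac12,0)$.
Write $F=F_I$.
The fiber of $I\cup\{k\}$ over $x+\frac12$ is $F(x)\cup F(x+1)$.
Setting
$$\delta(S,T)=2w(S\cup T)-w(S)-w(T),\qquad L=\sum_{x\in\F_p}\delta\big(F(x),F(x+1)\big),$$
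we obtain $L=4+2\big(e(I\cup\{k\})-e(I)\big)$.
By \eqref{parity}, we have to prove that $L\ge4$, and that $L\ge6$ if $F(0)=\{0\}$.

Call a set \emph{large} if it has at least two elements.
Then $\delta(S,T)$ is $0$ if $S=T$ or both are large, $1$ if exactly one of them is a singleton, and $2$ otherwise.
This is the distance in the complete bipartite graph having the singletons on one side and two vertices, ``empty'' and ``large'', on the other.
So $\delta$ satisfies the triangle inequality, and $L$ is the length of the closed tour $F(0),F(1),\dots,F(p-1),F(0)$.

\smallskip
\textbf{Case 1:} some $F(x)$ is a singleton $\{y\}$ with $y\ne0$.

The tour visits $\{y\}$ and $F(-x)=\{-y\}$, which are at distance $2$, so $L\ge4$.
If $F(0)=\{0\}$, it visits three different singletons, so $L\ge6$.

\smallskip
\textbf{Case 2:} there is no such fiber.

As $I$ is spanning, some fiber of $I$ contains a nonzero element, and this fiber must be large.
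As $I^c$ is spanning, some $F_{I^c}(x)$ contains a nonzero element, and then $F(x)$ must be empty by \eqref{match}.
The tour thus visits ``large'' and ``empty'', so $L\ge4$.
Now suppose that $F(0)=\{0\}$, and consider the two parts
$$F(0),F(1),\dots,F(\tfrac{p-1}{2})\qquad\text{and}\qquad F(0),F(-1),\dots,F(-\tfrac{p-1}{2})$$
of the tour, which have no step in common.
Each starts at a singleton and, since $|F(-x)|=|F(x)|$, visits both ``large'' and ``empty''.
Each therefore has length at least $1+2$, so $L\ge6$.
\end{proof}

\begin{cor}
\label{monotone}
Let $J\subset I$, with $J$ and $I^c$ spanning.
Then $0\le e(J)\le e(I)$.
If $e(J)=e(I)=1$, then $J=I$.
\end{cor}

\begin{proof}
Every set between $J$ and $I$ is spanning and has a spanning complement.
Adding one index at a time, we get from Lemma \ref{growth} both $e(J)\le e(I)$ and the last assertion.
In the same way, $e(J)\ge e(\{i,j\})$ for a spanning pair $\{i,j\}\subset J$.
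The four sums $\pm v_i\pm v_j$ are distinct.
No three share a first coordinate, since changing a single sign changes that coordinate.
Hence $e(\{i,j\})=0$.
\end{proof}

\subsection{The case of regular sequences}
It remains to choose a good splitting of the indices.

\begin{prop}
\label{main}
Let $A$ be a regular zero-sum sequence of length $\ell\ge p-1$ with $\dim(A)<\ell-1$.
Then $p=7$, $\ell=6$, and $A=(1,1,2,2,3,3)$ up to the order and the signs of its terms.
\end{prop}

\begin{proof}
Choose $B=(b_1,\dots,b_\ell)$ orthogonal to $\cE_A$ and not a multiple of $A$, and put $v_i=(a_i,b_i)$.
Then $\cE_A\neq\emptyset$, and \eqref{regular} and \eqref{hyp} hold.
We use nothing else about $A$ and $B$, and all these properties survive replacing a vector $v_i$ by $-v_i$.
So we may assume that every $a_i$ lies in $[1,\frac{p-1}{2}]$.
We draw two consequences from \eqref{regular}.

\smallskip
$\bullet$ \emph{If $a_i=a_j$, then $v_i=v_j$.}
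For $i\ne j$, take $\eps\in\cE_A$ with $\eps_i=-\eps_j$.
Exchanging these two signs gives another element of $\cE_A$.
Both are orthogonal to $B$, so $b_i=b_j$.

\smallskip
$\bullet$ \emph{No ratio $\lambda$ occurs more than $\ell-4$ times.}
The nonzero vector $c=B-\lambda A$ is orthogonal to $\cE_A$, so it has two nonzero entries $c_i,c_j$.
If it had at most three, then $(c_i\eps_i+c_j\eps_j)^2$ would be constant on $\cE_A$, being $0$ or the square of the third entry.
Then $\eps_i\eps_j$ would be constant as well.

\smallskip
Reorder the indices so that equal ratios are consecutive, and let $I$ be the set of odd indices.
A given ratio occurs at most $\lceil(\ell-4)/2\rceil=|I|-2$ times in each of $I$ and $I^c$.
Since $|I^c|\ge|I|-1$, both sets are spanning.

We now find a spanning set $J\subset I$ with $e(J)\ge1$.
Pick $i,j\in I$ with different ratios, so that $a_i\ne a_j$.
\begin{itemize}
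\item If some $k\in I$ has $a_k\notin\{a_i,a_j\}$, let $J=\{i,j,k\}$.
By Lemma \ref{seven}, it has at least seven nonempty fibers, so $e(J)\ge1$.
\item Otherwise, every vector indexed by $I$ equals $v_i$ or $v_j$.
Neither occurs more than $|I|-2$ times, so each occurs at least twice.
Let $J$ index two copies of each.
Its signed sums are the vectors $2\alpha v_i+2\beta v_j$ with $\alpha,\beta\in\{-1,0,1\}$.
As $a_i\ne\pm a_j$, we have $F_J(0)=\{0\}$.
So $e(J)$ is odd by \eqref{parity}, and nonnegative by Corollary \ref{monotone}.
\end{itemize}

Corollary \ref{monotone} gives $e(I)\ge1$ and $e(I^c)\ge0$, so \eqref{upper} forces $\ell=p-1$.
But then $\ell$ is even, $|I^c|=|I|$, and the same construction provides a set $J'\subset I^c$.
Thus
$$2\le e(J)+e(J')\le e(I)+e(I^c)\le2 .$$
All four excesses equal $1$, so $J=I$ and $J'=I^c$ by Corollary \ref{monotone}.
Hence the prime $p=2|J|+1$ lies in $\{7,9\}$.
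It follows that $p=7$, and that each of $J$ and $J'$ carries three distinct values $a_i$, which can only be $1,2,3$.
\end{proof}

\subsection{The case of long sequences}
Above length $p$, there are no exceptional zero-sum sequences.

\begin{proof}[Proof of Theorem \ref{long}]
Suppose first that $\sigma(A)=0$.
If $A$ were exceptional, the sequence $C$ in \eqref{exceptional} would have length at least $p-1$, contrary to Lemma \ref{incomplete}.
So $A$ is regular, and Proposition \ref{main} gives $\dim(A)=\ell-1$.

If $\sigma(A)\ne0$, append the term $-\sigma(A)$.
The resulting zero-sum sequence has length $\ell+1>p$, hence dimension $\ell$.
Lemma \ref{delete} with $K=\{\ell+1\}$ gives $\dim(A)=\ell-1$.
Note that this second argument is also valid for $\ell=p$.
\end{proof}

\section{Sequences of length $p$}
\label{sec:p}

We now list the exceptions.
If $C$ consists of $n<p$ terms equal to $\pm1$, then
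\begin{equation}
\label{units}
\dim(C)=\begin{cases}0&\text{if $C$ is constant,}\\ n-1&\text{otherwise.}\end{cases}
\end{equation}
Indeed, in the first case $\cS_C=\{0\}$.
In the second, a vector $B$ orthogonal to $\cS_C$ has $b_i=-b_j$ whenever $c_i=-c_j$, so it is a multiple of $C$.

\begin{proof}[Proof of Theorem \ref{critical}]
We have $\sigma(A)=0$ by the end of the previous proof, so $A$ is exceptional by Proposition \ref{main}.
After rescaling $A$, the sequence $C$ in \eqref{exceptional} is as in Lemma \ref{incomplete}$(a)$.
If it has $t$ ones, then $\sigma(C)=2t+2$, and \eqref{exceptional} gives $a_i=a_j=-(t+1)$.
By \eqref{exceptional} and \eqref{units}, we are in case $(i)$ if $t\in\{0,p-2\}$, and in case $(ii)$ otherwise.
\end{proof}

\begin{proof}[Proof of Corollary \ref{reconstruction}]
Both $A$ and $B$ lie in $\cS_A^\perp$, which is a line if $\dim(A)=\ell-1$.
Otherwise $\ell=p$, and the previous proof applies to $A$ and $B$ with the same indices $i,j$.
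So $a_i=a_j$ and $b_i=b_j$.
Either both sequences are constant, or $\cS_A^\perp$ is a plane.
This plane contains the difference of the $i$th and $j$th unit vectors, so the equation $y_i=y_j$ defines a line in it.
That line contains $A$ and $B$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{minimal}]
Every solution is a disjoint union of minimal ones, so there are at least $\dim(A)$ of these.
This leaves case $(ii)$ of Theorem \ref{critical}.
The positive integers $t$ and $p-2-t$ have odd sum; call them $m<m'$.
The pairs $(1,-1)$ give $mm'\ge p-3$ minimal solutions.
Another $\binom{m'}{m}\ge2$ solutions consist of the last two terms and $m'-m$ terms of $C$ with the more frequent sign.
These are minimal too: if one split into two nonzero solutions, one part would avoid both of the last two terms, and so would consist of fewer than $p$ equal terms.
\end{proof}

\section{Sequences of length $p-1$}
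\label{sec:p-1}

The exceptions of length $p-1$ come from Proposition \ref{main} and from the two remaining cases of Lemma \ref{incomplete}.

\begin{proof}[Proof of Theorem \ref{subcritical}]
If $A$ is exceptional, we take $i,j,C$ as in \eqref{exceptional}, rescale $A$ so that $C$ is as in Lemma \ref{incomplete}, and let $t$ be the number of ones in $C$.

\smallskip
\textbf{Case 1:} $A$ is regular.

By Proposition \ref{main}, $p=7$ and, up to order, $A$ is the termwise product of $A_0=(1,1,2,2,3,3)$ and some $\eps\in\cE_{A_0}$.
A sign vector $\eps$ lies in $\cE_{A_0}$ exactly when
$$\varphi(\eps)=(\eps_1+\eps_2,\ \eps_3+\eps_4,\ \eps_5+\eps_6)$$
equals $(0,0,0)$ or $\pm(2,2,-2)$.
This gives the sequences in $(v)$.
The sign vectors with $\varphi(\eps)=0$ span the three-dimensional kernel of the linear map $\varphi$, so $\cE_{A_0}$ spans a space of dimension $4$.
So does $\cE_A$, which is obtained from $\cE_{A_0}$ by changing the signs of some coordinates.
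Hence $\dim(A)=4$.

\smallskip
\textbf{Case 2:} $A$ is exceptional and $C$ has the form $(b)$.

Here $\sigma(C)=2t+3$ and $a_i-a_j=\pm1$, so $\{a_i,a_j\}=\{-(t+1),-(t+2)\}$.
By \eqref{exceptional} and \eqref{units}, we are in case $(i)$ if $t\in\{0,p-3\}$, and in case $(iv)$ otherwise.

\smallskip
\textbf{Case 3:} $A$ is exceptional and $C$ has the form $(c)$.

Here $\sigma(C)=2t+6$, so $a_i=a_j=-(t+3)$.
The absolute values of the terms of $C$ add up to $p-2$, so a subsequence of $C$ has sum zero in $\F_p$ only if it does in $\mathbb{Z}$.
Let $s=p-4-t$ be the number of terms $-1$ in $C$, and recall that $\dim(A)=\dim(C)+1$.
\begin{itemize}
\item If $s=0$, then $\dim(C)=0$ and $a_i=a_j=1$. This is case $(i)$.
\item If $s=1$, the nonzero elements of $\cS_C$ are given by the $p-5$ pairs $(1,-1)$, and are linearly independent. As $a_i=a_j=2$, this is case $(ii)$.
\item If $s\ge2$, then $p\ge7$ and $t\le p-6$.
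A vector orthogonal to $\cS_C$ takes a single value on the terms $-1$.
To see this, compare the pairs $(1,-1)$ if $t\ge1$, and the triples $(-1,-1,2)$ if $t=0$, in which case $s\ge3$.
These pairs and triples then determine the other entries, so the vector is a multiple of $C$.
Thus $\dim(C)=p-4$, and this is case $(iii)$.\qedhere
\end{itemize}
\end{proof}

\section{A concluding remark}
\label{sec:remark}

If only Theorem \ref{long} is wanted, there is a proof in a few lines, independent of the above.
It uses the polynomial from the proof of \cite[Theorem 3.2]{BG}, but with one variable for each term rather than one for each ratio.
The Combinatorial Nullstellensatz is replaced by the familiar alternating sum over the cube (see for instance \cite[Section 2]{Poh}).

Let $B$ be orthogonal to $\cS_A$, and let $K$ be any set of $p$ indices.
The polynomial
$$P=\Big(\sum_{i\in K}b_iX_i\Big)\Big(\Big(\sum_{i\in K}a_iX_i\Big)^{p-1}-1\Big)$$
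vanishes on $\{0,1\}^K$ and has degree at most $p$.
The alternating sum over $\{0,1\}^K$ kills every monomial that omits a variable.
So the coefficient of $\prod_{i\in K}X_i$ in $P$ is zero, that is,
$$(p-1)!\,\Big(\prod_{i\in K}a_i\Big)\sum_{i\in K}\frac{b_i}{a_i}=0 .$$
Thus any $p$ of the ratios $b_i/a_i$ add up to zero.
When $\ell>p$, comparing two sets $K$ that differ in one index shows that all the ratios are equal, so $B$ is a multiple of $A$.

\end{document}
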